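# Pilot Decontamination without Covariance Knowledge: Exact Capacity Scaling of Large-scale Multiple-antenna Systems

Claude

*Autonomous unpublished manuscript*

*Abstract*—Covariance-aided methods overcome pilot contamination in massive MIMO, but they assume that the covariance matrices of the desired and interfering users are known. This paper determines the uplink capacity scaling when no covariance is known. We consider a multi-cell network with uniform linear arrays of $M$ antennas. The fading is constant over blocks of $T$ symbols, and the angular spectra are constant over only $N$ such blocks. For overlapping spectra drawn from a finite-dimensional model with a density, we find the whole region of achievable pre-log factors as $M\to\infty$. For $T\ge4$, it says that each user can obtain $1-\frac1{2T}-\frac1{2NT}$ and that the network can supply this amount to exactly $N(T-1)^2+1$ users at a time. The region is achieved with per-cell decoding, and neither another code nor full base station cooperation can enlarge it. In a network with more users, all of them attain this pre-log if each has an angular window occupied by at most $N(T-1)^2+1$ linearly independent spectra. We also show that, from one block and one shared pilot symbol, the channels of $(T-1)^2$ users can be estimated asymptotically as well as if all covariances and all data were known.

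## I. INTRODUCTION

A base station with many antennas can separate its users from those of neighboring cells, provided it can tell their channels apart. The coherence time limits the number of orthogonal pilots, so pilots have to be reused. Marzetta [1] showed that the resulting contamination makes the rates of matched filtering saturate as the number of antennas $M$ grows.

Yin, Gesbert, Filippou and Liu [2] found a way out in the second-order statistics of the channels. If users sharing a pilot have disjoint angle-of-arrival (AOA) supports, a Bayesian estimator separates them, and coordination between cells can help to arrange this. Björnson, Hoydis and Sanguinetti [3] later proved that asymptotically linearly independent covariances suffice for the rates to grow like $\log M$. Capacity scaling under strong correlation is studied in [4].

Unfortunately, these results assume that the covariances, or at least their diagonals, are given. In reality they change with time and must be learned from the same contaminated signals. The survey [5] concludes that the ability to acquire these statistics sets the fundamental limit of massive MIMO. Existing acquisition methods use additional pilots [6], [7], or vary the pilot assignment across blocks [8]. With $K$ users and $\tau$ pilots, the latter approach needs at least $(K-1)/(\tau-1)$ blocks. Blind and semi-blind methods [9], [10], [11] rely instead on long coherence blocks, power differences or sparsity. We are not aware of a published result that identifies the limit itself.

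In this paper, we determine this limit for the array model of [2]. More specifically, our contributions are the following. We first give an estimator that knows no covariance and asymptotically matches a genie who knows all covariances and all data (Theorem 1). We then show that, for the purpose of rate scaling, the condition of no overlap can be replaced by an overlap of up to $N(T-1)^2+1$ users, with unknown spectra (Theorem 2). Finally, we obtain the exact pre-log region, with a converse that covers all codes and full receiver cooperation (Theorem 3). This last theorem is our main result, and it shows that the number $N(T-1)^2+1$ cannot be increased.

Several ingredients have a history. Separating stationary sources through lagged correlations is second-order blind identification [12], [13], and its generic uniqueness for $(T-1)^2$ sources and $T$ sensors is in [14]. We use this idea with the roles of space and time exchanged. A similar quadratic law appears in activity detection with known signatures [15]. The view that an unknown mixing matrix leaves only a subspace to carry information is due to Zheng and Tse [16]; see [17] for the two-user multiple-access region at high SNR. Our converse also uses the duality bound of [18]. Its new step is a multiscale count of the subspaces that can be spanned by rank-one matrices.

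The notation is as follows. Boldface denotes vectors and matrices. The symbols $(\cdot)^\top$, $(\cdot)^H$ and $(\cdot)^+$ denote the transpose, conjugate transpose and pseudo-inverse, and $\otimes$ is the Kronecker product. The norm $\|\cdot\|$ is the Euclidean or operator norm, and $\|\cdot\|_F$ is the Frobenius norm. For real functions on $[-\pi,\pi]$ we write $\langle\varphi,f\rangle=\frac1{2\pi}\int\varphi f$ and $\|f\|_2^2=\langle f,f\rangle$, and $f[m]$ is the $m$-th Fourier coefficient. Logarithms are in base 2. The letter $c$ denotes positive constants that may change from line to line and never depend on $M$.

## II. SIGNAL AND CHANNEL MODELS

We consider $L$ synchronized cells with $K$ single-antenna users in total. Each base station has a uniform linear array (ULA) of $M$ antennas, and each user has one serving base station. A *frame* consists of $N\ge1$ blocks of $T$ symbols. In block $n$, user $k$ sends $\mathbf x_{kn}\in\mathbb C^T$ and base station $j$ receives

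$$\mathbf Y_{jn}=\sum_{k=1}^K\mathbf h_{jkn}\mathbf x_{kn}^\top+\mathbf W_{jn},\tag{1}$$

where the noise has i.i.d. $\mathcal{CN}(0,1)$ entries. Given the spectra $f_{jk}$, the channels are independent, with $\mathbf h_{jkn}\sim\mathcal{CN}(\mathbf 0,\mathbf R(f_{jk}))$ and

$$\mathbf R(f)\triangleq\frac1{2\pi}\int_{-\pi}^{\pi}f(\omega)\,\mathbf a(\omega)\mathbf a(\omega)^H d\omega,\qquad \mathbf a(\omega)\triangleq[1,e^{-i\omega},\dots,e^{-i(M-1)\omega}]^\top.\tag{2}$$

This is the covariance model of [2], written in terms of the spatial frequency $\omega$. The *angular spectrum* $f_{jk}$ includes the path loss. It is nonnegative and bounded, and does not depend on $M$. We will use $\|\mathbf R(f)\|\le\|f\|_\infty$ and $\|\mathbf R(f)\|_F^2\le M\|f\|_2^2$.

The spectra are drawn afresh in each frame from a prior distribution. Their realizations are known to nobody, so (1) is a memoryless channel over frames. Users send independent messages, with codewords that span many frames and have average power at most $\rho$ per symbol. Rates $R_k$ are in bits per symbol, and achievability has its usual meaning.

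The parameters $K,L,N,T,\rho$ and the prior are fixed while $M\to\infty$. A *pre-log tuple* $(d_1,\dots,d_K)\in\mathbb R_+^K$ is achievable if there are achievable rates with $\liminf_M R_k/\log M\ge d_k$ for all $k$.

The following quantities govern all our results:

$$D\triangleq NT^2,\qquad q\triangleq N(2T-1)-1,\qquad g(r)\triangleq\min\{q,\max(D-r,0)\},$$

$$r^\star\triangleq D-q=N(T-1)^2+1,\qquad d^\star\triangleq\frac q{2NT}=1-\frac1{2T}-\frac1{2NT}.\tag{3}$$

Note that $g$ is nonincreasing and that $g(r)=q$ for $r\le r^\star$.

## III. COVARIANCE-BLIND CHANNEL ESTIMATION

### A. Second-order Observations

For the input $\mathbf x=(\mathbf x_1,\dots,\mathbf x_N)$ of one user in one frame, define

$$\mathbf v(\mathbf x)\triangleq(\mathbf x_1\mathbf x_1^H,\dots,\mathbf x_N\mathbf x_N^H).$$

We identify $N$-tuples of Hermitian $T\times T$ matrices isometrically with $\mathbb R^D$. The range $\mathcal V$ of $\mathbf v$ is a closed semialgebraic cone of dimension $q+1$. Let $\mathbf x_k$ be the frame input of user $k$, let $\mathbf v_k=\mathbf v(\mathbf x_k)$, and let $\mathbf V=[\mathbf v_1,\dots,\mathbf v_K]\in\mathbb R^{D\times K}$.

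Given the inputs and spectra, the vectors $\mathrm{vec}(\mathbf Y_{jn})$ are independent zero-mean Gaussians with covariances

$$\mathbf C_{jn}=\mathbf I+\sum_k\mathbf x_{kn}\mathbf x_{kn}^H\otimes\mathbf R(f_{jk}).\tag{4}$$

Thus the inputs and spectra affect base station $j$ only through the function $\omega\mapsto\sum_kf_{jk}(\omega)\mathbf v_k$.

The base station can measure this function by averaging along the array. We drop the index $j$ when a single base station is involved. For a smooth real periodic function $\varphi$, set

$$\mathbf z(\varphi)\triangleq\frac1M\Big(\big(\mathbf Y_n^H\mathbf R(\varphi)\mathbf Y_n\big)^\top-\mathrm{tr}\{\mathbf R(\varphi)\}\,\mathbf I_T\Big)_{n=1}^N\in\mathbb R^D.\tag{5}$$

**Lemma 1.** *For fixed inputs and spectra,*

$$\mathbb E\Big\|\mathbf z(\varphi)-\sum_k\langle\varphi,f_k\rangle\mathbf v_k\Big\|^2\le\frac{c\,\|\varphi\|_\infty^2}{M}+\frac c{M^2}\Big(\sum_m|m|\,|\varphi[m]|\Big)^2,$$

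*where $c$ depends only on $K,N,T$ and on upper bounds for $\|\mathbf x_k\|$ and $\|f_k\|_\infty$.*

*Proof:* See Appendix A. □

The weights $\langle\varphi,f_k\rangle$ are unknown. What the base station can learn is therefore the subspace spanned by the $\mathbf v_k$, and it must locate the users inside this subspace.

### B. Estimation with a Single Shared Pilot

In the rest of this section we take $N=1$. Every user sends the same pilot symbol $1$, followed by $T-1$ data symbols. A genie who knows all inputs and spectra would use the MMSE estimate

$$\widehat{\mathbf h}_k^{\rm genie}=\boldsymbol\Xi_k(\mathbf x,\mathbf f)\,\mathrm{vec}(\mathbf Y),\qquad \boldsymbol\Xi_k(\mathbf x,\mathbf f)\triangleq\big(\mathbf x_k^H\otimes\mathbf R(f_k)\big)\mathbf C^{-1},\tag{6}$$

where $\mathbf f=(f_1,\dots,f_K)^\top$ and $\mathbf C$ is given by (4). The following procedure uses only $\mathbf Y$ and $K$.

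1) Let $\ell=\lfloor M^{1/4}\rfloor$ and let $\kappa_\omega(\omega')=\sum_{|m|\le\ell}(1-\frac{|m|}{\ell+1})e^{im(\omega'-\omega)}$ be the Fejér kernel. Compute $\mathbf s(\omega)=\mathbf z(\kappa_\omega)$.
2) Find the dominant $K$-dimensional eigenspace of $\int\mathbf s(\omega)\mathbf s(\omega)^\top d\omega$.
3) Among the unit vectors of $\mathcal V$ within distance $M^{-1/5}$ of this space, select $K$ with the largest Gram determinant. Write them as positive multiples of $\widehat{\mathbf x}_k\widehat{\mathbf x}_k^H$, where $\widehat{\mathbf x}_k$ has first entry $1$.
4) With $\widehat{\mathbf V}=[\mathbf v(\widehat{\mathbf x}_1),\dots,\mathbf v(\widehat{\mathbf x}_K)]$, let $\widehat{\mathbf f}(\omega)$ be the entrywise positive part of $\widehat{\mathbf V}^+\mathbf s(\omega)$.
5) Output $\widehat{\mathbf h}_k=\boldsymbol\Xi_k(\widehat{\mathbf x},\widehat{\mathbf f})\,\mathrm{vec}(\mathbf Y)$.

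If a step is undefined, the output is zero.

### C. Large Scale Analysis

**Theorem 1.** *Let $N=1$ and $K\le(T-1)^2$, and let $f_1,\dots,f_K$ be linearly independent. For Lebesgue-almost every choice of the data symbols, the estimates can be ordered so that, in probability as $M\to\infty$,*

$$\widehat{\mathbf x}_k\to\mathbf x_k\quad\text{and}\quad\frac1M\big\|\widehat{\mathbf h}_k-\widehat{\mathbf h}_k^{\rm genie}\big\|^2\to0,\qquad k=1,\dots,K.$$

*Proof:* We need the following identifiability property, which is known from [14].

**Lemma 2.** *For almost all data, $\mathbf V$ has full column rank, and the only elements of $\mathcal V$ in its column space are the nonnegative multiples of the $\mathbf v_k$.*

*Proof:* See Appendix B. □

Let $f_k^{(\ell)}(\omega)=\langle\kappa_\omega,f_k\rangle$. These Fejér means lie between $0$ and $\|f_k\|_\infty$ and converge to $f_k$ in $L^2$. The kernel $\kappa_\omega$ is a combination of $2\ell+1$ sines and cosines with bounded coefficients. Applying Lemma 1 to each of them gives

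$$\mathbb E\sup_\omega\|\mathbf s(\omega)-\mathbf V\mathbf f^{(\ell)}(\omega)\|\le cM^{-1/4}.\tag{7}$$

The matrix $\int\mathbf f^{(\ell)}\mathbf f^{(\ell)\top}$ converges to a positive definite matrix. By eigenspace perturbation, the projector onto the space of step 2 is therefore within $O_P(M^{-1/4})$ of the projector onto the column space of $\mathbf V$.

With probability tending to one, the vectors $\mathbf v_k/\|\mathbf v_k\|$ are admissible in step 3, so the selected Gram determinant is at least theirs. By Lemma 2 and compactness, every admissible vector is within $o_P(1)$ of one of them. The determinant bound prevents two selected vectors from approaching the same one. Hence $\widehat{\mathbf x}_k\to\mathbf x_k$ after reordering. It follows from (7) that $\|\widehat f_k-f_k^{(\ell)}\|_\infty\to0$ in probability.

Since $\mathbf C\succeq\mathbf I$, the identity $\mathbf C^{-1}-\mathbf C'^{-1}=\mathbf C^{-1}(\mathbf C'-\mathbf C)\mathbf C'^{-1}$ now gives

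$$\|\boldsymbol\Xi_k(\widehat{\mathbf x},\widehat{\mathbf f})-\boldsymbol\Xi_k(\mathbf x,\mathbf f^{(\ell)})\|=o_P(1),\qquad \|\boldsymbol\Xi_k(\mathbf x,\mathbf f^{(\ell)})-\boldsymbol\Xi_k(\mathbf x,\mathbf f)\|_F^2\le cM\sum_l\|f_l^{(\ell)}-f_l\|_2^2=o(M).$$

The first difference contributes $o_P(M)$ to the squared error, because $\|\mathbf Y\|_F^2=O_P(M)$. The second difference is deterministic and $\|\mathbf C\|\le c$, so it contributes $o(M)$ in expectation. This proves Theorem 1. □

## IV. CAPACITY SCALING AND THE ROLE OF COORDINATION

### A. Achievable Rates with Per-cell Decoding

We return to general $N$. A base station does not have to resolve the whole network. It only needs, for each of its users, one angular window that is not too crowded.

**Definition 1.** *The spectra have overlap order at most $r$ if the following holds for every user $k$, with serving base station $j$. There is an open set $\Omega\subset(-\pi,\pi)$ such that the set $\mathcal A$ of users $l$ with $f_{jl}$ not almost everywhere zero on $\Omega$ satisfies*

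- *$k\in\mathcal A$ and $|\mathcal A|\le r$,*
- *the restrictions of $f_{jl}$ to $\Omega$, for $l\in\mathcal A$, are linearly independent.*

The strictly non-overlapping supports of [2] give $r=1$. Linear independence of all the spectra at each base station, as in [3], gives $r=K$.

**Theorem 2.** *Let $K$ be arbitrary, and suppose that the spectra almost surely have overlap order at most $r$. Then all users simultaneously achieve the pre-log $g(r)/(2NT)$, which equals $d^\star$ when $r\le r^\star$. Each user is decoded at its serving base station with the other users treated as noise. The input distributions depend neither on $M$ nor on the prior.*

*Proof:* Assume $g(r)\ge1$, since otherwise there is nothing to prove. The signal sets are provided by the next lemma, where $\mathbf V_{\mathcal A}$ denotes the columns of $\mathbf V$ indexed by $\mathcal A$.

**Lemma 3.** *There are a closed cube $\Theta\subset\mathbb R^{g(r)}$ of positive volume, affine maps $\boldsymbol\theta\mapsto\mathbf x_k(\boldsymbol\theta)$ with $\|\mathbf x_k(\boldsymbol\theta)\|^2\le NT\rho$ on $\Theta$, and $c_1>0$, with the following property. If each user $l$ sends $\mathbf x_l(\boldsymbol\theta_l)$ with $\boldsymbol\theta_l\in\Theta$, then for all $\mathcal A\ni k$ with $|\mathcal A|\le r$, all $\boldsymbol\theta'\in\Theta$ and all $\mathbf u\in\mathbb R^{|\mathcal A|}$,*

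$$\|\mathbf v(\mathbf x_k(\boldsymbol\theta'))-\mathbf V_{\mathcal A}\mathbf u\|\ge c_1\|\boldsymbol\theta'-\boldsymbol\theta_k\|.\tag{8}$$

*Proof:* See Appendix C. □

Let the $\boldsymbol\theta_l$ be independent and uniform on $\Theta$. Fix a user $k$, and let $\mathbf Y$ be the frame received by its serving base station.

The window $\Omega$ is unknown, and we deal with this first. Fix a smooth nonnegative bump function, and consider the countable family of its rational translates and dilates supported in $(-\pi,\pi)$. By Lebesgue differentiation, a bounded function that is orthogonal to all members supported in $\Omega$ vanishes almost everywhere on $\Omega$.

Almost surely, then, the spectra admit a *certificate*. It consists of a set $\mathcal A\ni k$ with $|\mathcal A|\le r$, members $\varphi_1,\dots,\varphi_{|\mathcal A|}$ of the family, and an integer $m$, such that

- $\langle\varphi_b,f_l\rangle=0$ for all $b$ and all $l\notin\mathcal A$,
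- the matrix $\mathbf G=[\langle\varphi_b,f_l\rangle]_{l\in\mathcal A,\,b}$ is invertible, with $\|\mathbf G^{-1}\|\le m$,
- $\|f_l\|_\infty\le m$ for all $l$.

There are countably many possible certificates. Enumerate them, and let $J$ be the index of the first valid one. It is a function of the spectra, hence independent of the inputs.

Suppose that the receiver is told $J$. By Lemma 1,

$$\mathbf S\triangleq[\mathbf z(\varphi_1),\dots,\mathbf z(\varphi_{|\mathcal A|})]=\mathbf V_{\mathcal A}\mathbf G+\mathbf E,\qquad\mathbb E\{\|\mathbf E\|_F^2\mid J\}\le c_J/M.$$

Let $(\widehat{\boldsymbol\theta},\widehat{\mathbf u})$ minimize $\|\mathbf v(\mathbf x_k(\boldsymbol\theta'))-\mathbf S\mathbf u\|$ over $\boldsymbol\theta'\in\Theta$ and $\|\mathbf u\|\le m$. Taking $\boldsymbol\theta'=\boldsymbol\theta_k$, and for $\mathbf u$ the column of $\mathbf G^{-1}$ that corresponds to $k$, shows that the minimum is at most $m\|\mathbf E\|$. Hence

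$$\|\mathbf v(\mathbf x_k(\widehat{\boldsymbol\theta}))-\mathbf V_{\mathcal A}\mathbf G\widehat{\mathbf u}\|\le2m\|\mathbf E\|,$$

and (8) gives $\|\widehat{\boldsymbol\theta}-\boldsymbol\theta_k\|\le2m\|\mathbf E\|/c_1$. The Gaussian maximum-entropy bound then yields, for each $i$ of positive probability,

$$I(\boldsymbol\theta_k;\mathbf Y\mid J=i)\ge\tfrac12g(r)\log M-c_i'.$$

To remove the side information, fix an integer $J_0$ and put $J'=\min(J,J_0+1)$. Then

$$I(\boldsymbol\theta_k;\mathbf Y)\ge I(\boldsymbol\theta_k;\mathbf Y\mid J')-\log(J_0+1)\ge\Pr(J\le J_0)\,\tfrac12g(r)\log M-c(J_0).$$

Independent random codebooks achieve the rates $I(\boldsymbol\theta_k;\mathbf Y)/(NT)$ for all users at once. Letting $M\to\infty$ and then $J_0\to\infty$ proves Theorem 2. □

### B. The Pre-log Region

We now ask whether any scheme can do better. Call the prior *diffuse* if

$$f_{jk}=\sum_{b=1}^BF_{k,(j,b)}\,\psi_b,\tag{9}$$

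where $\psi_1,\dots,\psi_B$ are fixed, bounded and linearly independent, $B\ge K$, and the random matrix $\mathbf F\in\mathbb R^{K\times LB}$ has finite differential entropy and finite second moment. For example, the $\psi_b$ may be the indicators of $B$ angular sectors, with independent log-normal powers. The entries of $\mathbf F$ may also be dependent, and their means may be very different.

Our main result is as follows.

**Theorem 3.** *For every diffuse prior, the set of achievable pre-log tuples is*

$$\mathcal D=\mathrm{conv}\Big\{\frac{g(|\mathcal S|)}{2NT}\,\mathbf 1_{\mathcal S}\;:\;\mathcal S\subseteq\{1,\dots,K\}\Big\},\tag{10}$$

*where $\mathbf 1_{\mathcal S}$ is the indicator vector of $\mathcal S$. This holds both with per-cell decoding and with joint decoding across all base stations. Moreover, for $M\ge4$, any ordering of the users and any $w_1\ge\dots\ge w_K\ge0$, all achievable rates satisfy*

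$$\sum_kw_kR_k\le\frac{\Lambda(\mathbf w)}{2NT}\log M+c\,w_1\log\log M,\qquad\Lambda(\mathbf w)\triangleq\max_{1\le r\le K}g(r)\sum_{k\le r}w_k.\tag{11}$$

*Proof:* Since $\mathbf F$ has a density and $B\ge K$, the spectra at each base station are almost surely linearly independent. If only the users in $\mathcal S$ transmit, Theorem 2 applies with $r=|\mathcal S|$. Time sharing then achieves $\mathcal D$.

Because $g$ is nonincreasing, $\mathcal D$ is closed under decreasing coordinates within $\mathbb R_+^K$. Its support function at an ordered $\mathbf w\ge0$ is $\Lambda(\mathbf w)/(2NT)$. It therefore remains to prove (11) for a receiver that observes the signals $\mathbf Y$ of all base stations.

The proof relies on three lemmas. Consider one frame, with an arbitrary input distribution of finite energy, and a set of users $\mathcal U$. Put $\delta=M^{-1/2}$ and define the auxiliary real channel

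$$\mathbf Z=\mathbf V\mathbf F+\delta\mathbf W'\in\mathbb R^{D\times LB},\tag{12}$$

where $\mathbf W'$ has i.i.d. $\mathcal N(0,1)$ entries independent of everything else. The constants in the lemmas do not depend on the input distribution.

**Lemma 4.** $I(\mathbf x_{\mathcal U};\mathbf Y\mid\mathbf x_{\mathcal U^c})\le I(\mathbf x_{\mathcal U};\mathbf Z\mid\mathbf x_{\mathcal U^c})+c$.

*Proof:* See Appendix D. □

Lemma 4 reduces the array to a noncoherent channel of fixed size whose SNR is $M$. For a real matrix $\mathbf X$ with $D$ rows, write $\boldsymbol\Sigma_\varepsilon(\mathbf X)\triangleq\mathbf X\mathbf X^\top+\varepsilon^2\mathbf I$. Write $\mathbf P\asymp\mathbf Q$ if $c^{-1}\mathbf P\preceq\mathbf Q\preceq c\,\mathbf P$ with $c$ depending only on $K,N,T$.

**Lemma 5.** *Let $\Gamma$ be a discrete function of the inputs. If $\Gamma$ and $\mathbf x_{\mathcal U^c}$ determine a matrix $\widehat{\boldsymbol\Sigma}\asymp\boldsymbol\Sigma_\delta(\mathbf V)$, then*

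$$I(\mathbf x_{\mathcal U};\mathbf Z\mid\mathbf x_{\mathcal U^c})\le H(\Gamma\mid\mathbf x_{\mathcal U^c})+c.$$

*Proof:* See Appendix E. □

Lemma 5 says that the channel conveys no more than the shape of an ellipsoid, up to a constant factor. The users may choose that ellipsoid to have axes of very different lengths, so we count the shapes one scale at a time. Let $\sigma_1\ge\sigma_2\ge\cdots$ be the singular values of $\mathbf V$, padded with zeros, and define

$$\nu_i\triangleq\big\lceil\log\max(\sigma_i/\delta,1)\big\rceil,\qquad i=1,\dots,K+1.$$

These integers are nonincreasing, and $\nu_{K+1}=0$.

**Lemma 6.** *Given $\boldsymbol\nu$ and $\mathbf x_{\mathcal U^c}$, a matrix $\widehat{\boldsymbol\Sigma}\asymp\boldsymbol\Sigma_\delta(\mathbf V)$ can be specified with at most*

$$\sum_{r=1}^K\min(r,|\mathcal U|)\,g(r)\,(\nu_r-\nu_{r+1})+c\tag{13}$$

*bits.*

*Proof:* See Appendix F. □

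We now return to the proof of Theorem 3. Let $\Gamma$ consist of $\boldsymbol\nu$ and the bits of Lemma 6. A nonnegative integer random variable with mean $\mu$ has entropy at most $\log(1+\mu)+\log e$. Hence $H(\boldsymbol\nu)\le K\log(1+\mathbb E\nu_1)+c$.

Put $I_m=I(\mathbf x_1,\dots,\mathbf x_m;\mathbf Y\mid\mathbf x_{m+1},\dots,\mathbf x_K)$. Lemmas 4–6 with $\mathcal U=\{1,\dots,m\}$ give

$$I_m\le\sum_r\min(r,m)\,g(r)\,\mathbb E\{\nu_r-\nu_{r+1}\}+K\log(1+\mathbb E\nu_1)+c.$$

Set $w_{K+1}=0$. Summation by parts gives $\sum_m(w_m-w_{m+1})\min(r,m)=\sum_{k\le r}w_k$, and we also have $\sum_r(\nu_r-\nu_{r+1})=\nu_1$. Therefore

$$\sum_m(w_m-w_{m+1})I_m\le\Lambda(\mathbf w)\,\mathbb E\nu_1+w_1\big(K\log(1+\mathbb E\nu_1)+c\big).\tag{14}$$

Let $\mathcal E=\mathbb E\sum_k\|\mathbf x_k\|^2$. Since $\sigma_1\le\sum_k\|\mathbf x_k\|^2$, Jensen's inequality gives

$$\mathbb E\nu_1\le1+\log(1+\sqrt M\,\mathcal E).$$

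After this substitution, the right side of (14) is concave and increasing in $\mathcal E$.

Finally, consider a sequence of codes with vanishing error probability. By Fano's inequality and memorylessness, $NT\sum_{k\le m}R_k$ is at most the average of $I_m$ over the frames, up to a vanishing term. The average of $\mathcal E$ over the frames is at most $KNT\rho$. We multiply by $w_m-w_{m+1}$, sum over $m$, and apply (14) and concavity. Since $\Lambda(\mathbf w)\le Kq\,w_1$, this gives (11) and proves Theorem 3. □

The region takes a simple form for all but the shortest blocks.

**Corollary 1.** *Let the prior be diffuse and $NT\ge2$. A user alone in the network has pre-log $d^\star$. All $K$ users can attain $d^\star$ simultaneously if and only if $K\le N(T-1)^2+1$. If $T\ge4$, then*

$$\mathcal D=\Big\{\mathbf d:\ 0\le d_k\le d^\star,\ \ \sum_kd_k\le r^\star d^\star\Big\}.\tag{15}$$

*Proof:* We have $g(1)=q\ge1$. The largest sum in (10) is $\max_{r\le K}r\,g(r)/(2NT)$. It equals $Kd^\star$ exactly when $g(K)=q$, that is, when $K\le r^\star$.

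For $T\ge4$ we have $r^\star\ge D/2$, so $r\,g(r)\le r^\star q$ for all $r$. Every generator of (10) thus lies in the set (15). Conversely, the vertices of (15) are the points $d^\star\mathbf 1_{\mathcal S}$ with $|\mathcal S|\le r^\star$, and these are generators of (10). □

The result can be interpreted as follows. Up to $r^\star$ users, interference costs nothing in pre-log, even though the spectra overlap completely and are unknown. Beyond that number, for $T\ge4$, it is optimal to let $r^\star$ users transmit at a time according to a fixed schedule. Joint processing across base stations adds nothing, because further arrays only add columns to the unknown matrix $\mathbf F$ in (12).

## V. NUMERICAL RESULTS

Table I evaluates the optimal sum pre-log for $K\ge r^\star$. The entries come from the formulas, not from simulation. Two pilot-based benchmarks are included, each granting a pre-log of $1-\tau/T$ per user when $\tau$ symbols per block are pilots.

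With orthogonal pilots, $\tau$ users are served and the sum is at most $T/4$. If arbitrary spectra are instead identified from non-orthogonal pilots, the pilot version of $\mathbf V$ must have full column rank. This allows at most $N\tau^2$ users, for a sum of at most $4NT^2/27$. The optimum $r^\star d^\star$ is $NT^2(1-O(1/T))$.

TABLE I
SUM PRE-LOG FACTORS

| $T$ | $N$ | $r^\star$ | $d^\star$ | Optimum $r^\star d^\star$ | $\max_\tau N\tau^2(1-\tau/T)$ | Orthogonal pilots |
|---|---|---|---|---|---|---|
| 4 | 1 | 10 | 0.75 | 7.5 | 2.25 | 1 |
| 10 | 1 | 82 | 0.9 | 73.8 | 14.7 | 2.5 |
| 10 | 10 | 811 | 0.945 | 766.4 | 147 | 2.5 |
| 50 | 1 | 2402 | 0.98 | 2354.0 | 370.3 | 12.5 |

## VI. DISCUSSIONS

The region $\mathcal D$ is exactly what can be guaranteed from linear independence alone. By Theorem 2, it is achievable for every prior under which the spectra at each base station are linearly independent. By Theorem 3, it cannot be exceeded for any diffuse prior. Other priors may allow more, for instance when the supports are narrow or the path losses are known exactly. We have not determined the region for those.

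The authors of [2] asked about imperfectly calibrated arrays. Theorem 2 tolerates such errors. Suppose that the channel coefficients at antenna $a$ are multiplied by an unknown gain $\gamma_a$, where the gains are bounded, i.i.d. across antennas and frames, and have nonzero mean. The variance bound in Appendix A is unaffected. In (16) below, the factor $1-|m|/M$ is replaced by $M^{-1}\sum_{a-b=m}\gamma_b\gamma_a^*$. For $m\ne0$ this has mean $|\mathbb E\gamma|^2(1-|m|/M)$ and variance $O(1/M)$, since each term is independent of all but two others. For test functions with $\varphi[0]=0$, the statistic $\mathbf z(\varphi)$ therefore estimates $|\mathbb E\gamma|^2\sum_k\langle\varphi,f_k\rangle\mathbf v_k$ with mean squared error $O(1/M)$. Using differences of unit-mass bumps as test functions, Theorem 2 holds whenever the independence in Definition 1 holds modulo constant functions on $\Omega$.

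Our results are asymptotic in $M$, with the other parameters fixed. The lower-order terms depend on $K$ and on the conditioning of the spectra, and may be large when $K$ is close to $r^\star$. We have not addressed receiver complexity or the downlink.

## VII. CONCLUSIONS

This paper determines the capacity scaling of the multi-cell uplink when the angular spectra are unknown and hold for only finitely many blocks. Spatial stationarity lets a base station learn the subspace spanned by the users' rank-one signal matrices. For overlapping spectra from a diffuse prior, nothing else contributes to the pre-log. Per-cell decoding without covariance knowledge gives the interference-free pre-log to $N(T-1)^2+1$ users at once, and no code or receiver cooperation can give it to more.

## APPENDIX

### A. Proof of Lemma 1:

The mean of $\mathbf z(\varphi)$ is $\sum_k\mathbf v_k\,\mathrm{tr}\{\mathbf R(\varphi)\mathbf R(f_k)\}/M$, and

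$$\frac1M\mathrm{tr}\{\mathbf R(\varphi)\mathbf R(f)\}=\sum_{|m|<M}\Big(1-\frac{|m|}M\Big)\varphi[m]f[-m].\tag{16}$$

By Parseval's identity, this differs from $\langle\varphi,f\rangle$ by at most $\|f\|_\infty\sum_m|m||\varphi[m]|/M$.

Up to a constant, each matrix entry in (5) has the form $\mathbf y^H\mathbf Q\mathbf y/M$. Here $\mathbf y\sim\mathcal{CN}(\mathbf 0,\mathbf C_n)$ and $\|\mathbf Q\|_F^2=\|\mathbf R(\varphi)\|_F^2\le M\|\varphi\|_\infty^2$. Its variance is

$$\frac{\mathrm{tr}\{\mathbf Q\mathbf C_n\mathbf Q^H\mathbf C_n\}}{M^2}\le\frac{\|\mathbf C_n\|^2\|\varphi\|_\infty^2}M.$$

Since $\|\mathbf C_n\|\le1+\sum_k\|\mathbf x_k\|^2\|f_k\|_\infty$, Lemma 1 is proved. □

### B. Proof of Lemma 2:

We use the generalized trisecant lemma [19, Prop. 2.6]. It states that if an irreducible complex projective variety is contained in no hyperplane and has codimension at least $K$, then the span of $K$ general points of the variety contains no other point of it. Such points are also linearly independent.

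The variety of rank-one complex $T\times T$ matrices has codimension $(T-1)^2$ and satisfies these hypotheses. The exceptional $K$-tuples therefore lie in the zero set of a polynomial that does not vanish on all tuples of rank-one matrices and is homogeneous in each matrix.

Substituting the matrices $(1,\mathbf s_k^\top)^\top(1,\mathbf t_k^\top)$ gives a nonzero polynomial in the $\mathbf s_k$ and $\mathbf t_k$. It remains nonzero when $\mathbf t_k=\mathbf s_k^*$, so the exceptional data have measure zero. Finally, the elements of $\mathcal V$ are positive semidefinite, so only nonnegative multiples occur. Lemma 2 is proved. □

### C. Proof of Lemma 3:

Let $\mathcal X$ be the set of frame inputs whose first symbol is $\sqrt\rho/2$ in block 1 and is real and positive in every other block. This is an open subset of a real affine space of dimension $q$.

On $\mathcal X$, the input is a smooth function of the first columns of the blocks of $\mathbf v(\mathbf x)$. The differential of $\mathbf v|_{\mathcal X}$ is thus injective, and its image $\mathcal T(\mathbf x)$ has dimension $q$. The $(1,1)$ entry of block 1 vanishes on $\mathcal T(\mathbf x)$ but not at $\mathbf v(\mathbf x)$. Hence $\mathcal T(\mathbf x)+\mathbb R\mathbf v(\mathbf x)$ has dimension $q+1$.

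The set $\mathbf v(\mathcal X)$ spans $\mathbb R^D$. Indeed, its positive multiples are dense in $\mathcal V$, and rank-one matrices span the Hermitian matrices. We can therefore add points one at a time, each of which increases the dimension until it reaches $D$. This shows that for $k\in\mathcal A$ and $|\mathcal A|\le r<D$, the conditions

$$\mathrm{rank}\,\mathbf V_{\mathcal A}=|\mathcal A|,\qquad\dim\big(\mathcal T(\mathbf x_k)+\mathrm{span}\,\mathbf V_{\mathcal A}\big)=\min(D,q+|\mathcal A|)\tag{17}$$

can each be met. Each then holds outside the zero set of a nonzero polynomial. Choose base points $\mathbf x_k^0\in\mathcal X$ with $\|\mathbf x_k^0\|^2<NT\rho$ that satisfy all of these finitely many conditions.

By (17), the intersection $\mathcal T(\mathbf x_k^0)\cap\mathrm{span}\,\mathbf V_{\mathcal A}$ has dimension $q-g(|\mathcal A|)\le q-g(r)$. A generic $g(r)$-dimensional subspace of $\mathcal T(\mathbf x_k^0)$ meets all these intersections only at zero. Choose an affine map $\boldsymbol\theta\mapsto\mathbf x_k(\boldsymbol\theta)$, with $\mathbf x_k(\mathbf 0)=\mathbf x_k^0$, such that the Jacobian $\mathbf J_k$ of $\mathbf v(\mathbf x_k(\boldsymbol\theta))$ at $\mathbf 0$ has this subspace as its range. Then $[\mathbf J_k,\mathbf V_{\mathcal A}]$ has full column rank at the base points.

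Let $\Theta$ be a small cube centered at $\mathbf 0$. We have

$$\mathbf v(\mathbf x_k(\boldsymbol\theta'))-\mathbf v_k=\bar{\mathbf J}_k(\boldsymbol\theta'-\boldsymbol\theta_k),$$

where $\bar{\mathbf J}_k$ is the average Jacobian along the segment. If $\Theta$ is small enough, the energy constraint holds, and every matrix $[\bar{\mathbf J}_k,\mathbf V_{\mathcal A}]$ has smallest singular value at least some $c_1>0$. Since $\mathbf v_k$ is a column of $\mathbf V_{\mathcal A}$, (8) follows, and Lemma 3 is proved. □

### D. Proof of Lemma 4:

Put $\boldsymbol\Phi=\mathbf V\mathbf F$. By (4) and (9), the law of $\mathbf Y$ given the inputs, $\mathbf F$ and $\mathbf Z$ depends only on $\boldsymbol\Phi$. Hence

$$I(\mathbf x_{\mathcal U};\mathbf Y\mid\mathbf x_{\mathcal U^c})\le I(\mathbf x_{\mathcal U};\mathbf Z\mid\mathbf x_{\mathcal U^c})+I(\boldsymbol\Phi;\mathbf Y\mid\mathbf Z).$$

Let $\boldsymbol\Phi'$ be a conditionally independent copy of $\boldsymbol\Phi$ given $\mathbf Z$. By convexity of the Kullback–Leibler divergence,

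$$I(\boldsymbol\Phi;\mathbf Y\mid\mathbf Z)\le\mathbb E\,\mathrm{KL}\big(P_{\mathbf Y|\boldsymbol\Phi}\,\|\,P_{\mathbf Y|\boldsymbol\Phi'}\big).$$

For covariances $\mathbf C,\mathbf C'\succeq\mathbf I$, the sum of the two divergences between $\mathcal{CN}(\mathbf 0,\mathbf C)$ and $\mathcal{CN}(\mathbf 0,\mathbf C')$ is, in nats,

$$\mathrm{tr}\{(\mathbf C-\mathbf C')\mathbf C'^{-1}(\mathbf C-\mathbf C')\mathbf C^{-1}\}\le\|\mathbf C-\mathbf C'\|_F^2.$$

Since $\|\mathbf R(\psi_b)\|_F^2\le cM$, it follows that

$$I(\boldsymbol\Phi;\mathbf Y\mid\mathbf Z)\le cM\,\mathbb E\|\boldsymbol\Phi-\boldsymbol\Phi'\|_F^2\le4cM\,\mathbb E\|\boldsymbol\Phi-\mathbf Z\|_F^2=4c\,DLB.$$

Lemma 4 is proved. □

### E. Proof of Lemma 5:

By the chain rule, it suffices to bound $I(\mathbf x_{\mathcal U};\mathbf Z\mid\Gamma,\mathbf x_{\mathcal U^c})$ by a constant. Let $Q$ be the law of a matrix with $LB$ independent $\mathcal N(\mathbf 0,\widehat{\boldsymbol\Sigma})$ columns. This mutual information is at most $\mathbb E\,\mathrm{KL}(P_{\mathbf Z|\mathbf V}\|Q)$. We fix the inputs and write

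$$\mathrm{KL}(P_{\mathbf Z|\mathbf V}\|Q)=-h(\mathbf Z)+\frac{LB}2\log\det(2\pi\widehat{\boldsymbol\Sigma})+\frac{\log e}2\,\mathbb E\,\mathrm{tr}\{\mathbf Z^\top\widehat{\boldsymbol\Sigma}^{-1}\mathbf Z\}.\tag{18}$$

We have $\mathbf V^\top\boldsymbol\Sigma_\delta(\mathbf V)^{-1}\mathbf V\preceq\mathbf I$ and $\delta^2\boldsymbol\Sigma_\delta(\mathbf V)^{-1}\preceq\mathbf I$. The last term of (18) is therefore at most $c(\mathbb E\|\mathbf F\|_F^2+DLB)$.

To bound $h(\mathbf Z)$ from below, let $s$ be the number of singular values $\sigma_i\ge\delta$. Rotate $\mathbf Z$ by the left singular vectors of $\mathbf V$. Its $i$-th row becomes $\sigma_i\widetilde{\mathbf F}_i$ plus noise, where $\widetilde{\mathbf F}=\mathbf O\mathbf F$ for an orthogonal matrix $\mathbf O$. Use the chain rule, conditioning on the noise for the first $s$ rows and on $\mathbf F$ for the others. This gives

$$h(\mathbf Z)\ge LB\sum_{i\le s}\log\sigma_i+h(\widetilde{\mathbf F}_1,\dots,\widetilde{\mathbf F}_s)+(D-s)LB\log\delta.$$

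The middle term is at least $h(\mathbf F)-h(\widetilde{\mathbf F}_{s+1},\dots,\widetilde{\mathbf F}_K)$. This is at least $-c$, by the finiteness of $h(\mathbf F)$ and the second-moment bound on entropy. Thus

$$h(\mathbf Z)\ge\frac{LB}2\log\det\boldsymbol\Sigma_\delta(\mathbf V)-c.$$

Since $\widehat{\boldsymbol\Sigma}\asymp\boldsymbol\Sigma_\delta(\mathbf V)$, the divergence (18) is bounded by a constant, and Lemma 5 is proved. □

### F. Proof of Lemma 6:

All constants in this proof depend only on $K,N,T$. We use two facts.

First, $\boldsymbol\Sigma_\varepsilon(\mathbf X)\asymp\boldsymbol\Sigma_\varepsilon(\mathbf X')$ if $\|\mathbf X-\mathbf X'\|\le c\varepsilon$, and also if $\mathbf X'=\mathbf X\mathbf G$ with $\|\mathbf G\|,\|\mathbf G^{-1}\|\le c$.

Second, a semialgebraic set of dimension at most $d$ inside a ball of radius $a$ can be covered by $C(a/\varepsilon)^d$ balls of radius $\varepsilon\le a$. Here $C$ depends only on the ambient dimension and on the number and degrees of the defining polynomials [20, Ch. 5].

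Put $\varepsilon_r=2^{\nu_r}\delta$. We construct matrices $\widehat{\boldsymbol\Sigma}_r\asymp\boldsymbol\Sigma_{\varepsilon_r}(\mathbf V)$ for $r=1,\dots,K+1$. The last one is the required matrix, since $\varepsilon_{K+1}=\delta$. As $\sigma_1\le\varepsilon_1$, we can start from $\widehat{\boldsymbol\Sigma}_1=\varepsilon_1^2\mathbf I$.

If $\nu_{r+1}=\nu_r$, we keep the same matrix at no cost. Otherwise,

$$\sigma_r>\varepsilon_r/2,\qquad\sigma_{r+1}\le\varepsilon_{r+1},\qquad r\le D,$$

and we proceed in three steps.

*1) Choice of $r$ columns:* We use the maximal-volume principle [21]. Let $\mathbf V'$ be the truncation of $\mathbf V$ to its $r$ largest singular values, and let $\mathcal I$ index $r$ columns of $\mathbf V'$ that span the largest volume. By Cramer's rule, $\mathbf V'=\mathbf V'_{\mathcal I}\mathbf P$ with all entries of $\mathbf P$ at most 1 in modulus, so $\|\mathbf P\|\le K$. As $\mathbf V'$ is an orthogonal projection of $\mathbf V$,

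$$\sigma_{\min}(\mathbf V_{\mathcal I})\ge\frac{\sigma_r}K>\frac{\varepsilon_r}{2K},\qquad\|\mathbf V-\mathbf V_{\mathcal I}\mathbf P\|\le(K+1)\,\varepsilon_{r+1}.\tag{19}$$

Together with $\mathbf V_{\mathcal I}\mathbf V_{\mathcal I}^\top\preceq\mathbf V\mathbf V^\top$, this implies

$$\boldsymbol\Sigma_\varepsilon(\mathbf V)\asymp\boldsymbol\Sigma_\varepsilon(\mathbf V_{\mathcal I})\qquad\text{for all }\varepsilon\ge\varepsilon_{r+1}.\tag{20}$$

Specifying $\mathcal I$ takes at most $K$ bits.

*2) A coarse approximation:* Every column satisfies $\mathbf v_k^\top\boldsymbol\Sigma_{\varepsilon_r}(\mathbf V)^{-1}\mathbf v_k\le1$, and hence $\|\widehat{\boldsymbol\Sigma}_r^{-1/2}\mathbf v_k\|\le c$. Let $\eta>0$ be a small constant. With a bounded number of bits we specify, for each $k\in\mathcal I\cap\mathcal U$, a vector $\mathbf a_k$ with

$$\|\widehat{\boldsymbol\Sigma}_r^{-1/2}(\mathbf a_k-\mathbf v_k)\|\le\eta.$$

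For $k\in\mathcal I\setminus\mathcal U$ the column is known, and we take $\mathbf a_k=\mathbf v_k$. Let $\mathbf A=[\mathbf a_k]_{k\in\mathcal I}$.

By (20), $\widehat{\boldsymbol\Sigma}_r\asymp[\mathbf V_{\mathcal I},\varepsilon_r\mathbf I][\mathbf V_{\mathcal I},\varepsilon_r\mathbf I]^\top$. We can therefore write

$$\mathbf A=\mathbf V_{\mathcal I}(\mathbf I+\mathbf E_1)+\varepsilon_r\mathbf E_2,\qquad\|\mathbf E_1\|,\|\mathbf E_2\|\le c\eta.$$

For $\eta$ small enough, (19) gives $\sigma_{\min}(\mathbf A)\ge\varepsilon_r/(4K)$, and the matrix

$$\mathbf G\triangleq\mathbf A^+\mathbf V_{\mathcal I}=(\mathbf I-\varepsilon_r\mathbf A^+\mathbf E_2)(\mathbf I+\mathbf E_1)^{-1}$$

satisfies $\|\mathbf G-\mathbf I\|\le1/2$. Define

$$\mathbf H\triangleq\mathbf V_{\mathcal I}\mathbf G^{-1}-\mathbf A=-\varepsilon_r(\mathbf I-\mathbf A\mathbf A^+)\mathbf E_2(\mathbf I+\mathbf E_1)^{-1}\mathbf G^{-1}.$$

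For $\eta$ small enough, $\|\mathbf H\|_F\le\varepsilon_r$. By the first fact and (20),

$$\boldsymbol\Sigma_{\varepsilon_{r+1}}(\mathbf A+\mathbf H)\asymp\boldsymbol\Sigma_{\varepsilon_{r+1}}(\mathbf V).\tag{21}$$

*3) Refinement:* Let $u=|\mathcal I\cap\mathcal U|$, so that $u\le\min(r,|\mathcal U|)$. The matrix $\mathbf H$ belongs to the set $\mathcal H$ of all matrices $\mathbf X(\mathbf A^+\mathbf X)^{-1}-\mathbf A$, where

- the columns of $\mathbf X$ indexed by $\mathcal I\cap\mathcal U$ lie in $\mathcal V$,
- the other columns of $\mathbf X$ equal those of $\mathbf A$,
- $\mathbf A^+\mathbf X$ is invertible.

The set $\mathcal H$ is determined by what has already been specified. By the Tarski–Seidenberg theorem it is semialgebraic, with a description whose size does not depend on the entries of $\mathbf A$. We bound its dimension in two ways.

For $k\in\mathcal I\setminus\mathcal U$, column $k$ of $\mathbf A^+\mathbf X$ is the corresponding coordinate vector. Column $k$ of every member of $\mathcal H$ is therefore zero. The remaining $u$ columns are orthogonal to the range of $\mathbf A$. Hence $\dim\mathcal H\le u(D-r)$.

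On the other hand, $\mathbf X(\mathbf A^+\mathbf X)^{-1}$ is unchanged when the columns of $\mathbf X$ are rescaled. We may thus take the $u$ free columns to be unit vectors of $\mathcal V$, and these form a set of dimension $q$. Hence $\dim\mathcal H\le uq$.

Together, these bounds give $\dim\mathcal H\le u\,g(r)$. By the second fact, the part of $\mathcal H$ with Frobenius norm at most $\varepsilon_r$ meets at most $c(\varepsilon_r/\varepsilon_{r+1})^{u g(r)}$ cubes of a fixed grid of side $\varepsilon_{r+1}$. We specify the cube containing $\mathbf H$ by its lexicographic position among them, which is a measurable rule. This takes at most

$$\min(r,|\mathcal U|)\,g(r)\,(\nu_r-\nu_{r+1})+c$$

bits. Let $\widehat{\mathbf H}$ be the center of that cube, and set $\widehat{\boldsymbol\Sigma}_{r+1}=\boldsymbol\Sigma_{\varepsilon_{r+1}}(\mathbf A+\widehat{\mathbf H})$. By the first fact and (21), $\widehat{\boldsymbol\Sigma}_{r+1}\asymp\boldsymbol\Sigma_{\varepsilon_{r+1}}(\mathbf V)$.

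Summing the costs over $r$ gives (13), and Lemma 6 is proved. □
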